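\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\proj}{\mathbb{P}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Belyi Reduction and Whitney Fibering Conjecture]
{Belyi Reduction, Arc-wise Analytic Stratification and a Short Proof of Whitney Fibering Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Parusi\'nski and P\u aunescu that analytic set germs and projective algebraic sets, real or complex, can be stratified so that there are regular arc-wise analytic trivializations along all strata. This is a strong form of Whitney's fibering conjecture.

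The main difficulty of the original proof is to interpolate the motion of the multivalued roots of a polynomial. We avoid it by applying a polynomial map, found by Belyi's degree-lowering argument, that sends these roots and its own critical points to single-valued functions. Their motion is interpolated with inverse square weights, and the result is lifted back.
\end{abstract}

\maketitle
\tableofcontents

\part*{Introduction and statement of results.}

The following problem goes back to Whitney's paper of 1965.

\begin{conjecture*}[Whitney {\cite[Section 9]{W}}]
A complex analytic subvariety of an open subset of $\C^n$ can be stratified so that a semi-analytic fibration exists near each of its points.
\end{conjecture*}

Such a fibration identifies a neighborhood of the point with the product of its stratum and a normal slice, by a homeomorphism that respects the strata and is holomorphic in the first factor.

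Hardt and Sullivan \cite{HS} proved the conjecture for germs and for projective varieties. Parusi\'nski and P\u aunescu \cite{PP} obtained a much stronger statement, over both $\R$ and $\C$. Their trivializations are subanalytic, they and their inverses are analytic on real analytic arcs, and they change the distance to the stratum by a bounded factor. They call this condition (arc-w), and show that it implies Whitney's conditions (a), (b) and Verdier's condition (w). Their proof, surveyed in \cite{P}, goes through Zariski equisingularity. It is the only proof of this statement known to us.

\subsection{Statement of main results}
We reprove the two main theorems of \cite{PP}, which are numbered 7.6 and 9.2 there. Throughout, $\K$ is $\R$ or $\C$.

\begin{thm*}[Theorem \ref{main}]
Let $V_1,\dots,V_k$ be analytic subsets of a neighborhood of $p_0\in\K^n$. Some open neighborhood $U$ of $p_0$ has an analytic stratification that satisfies (arc-w) and for which each $V_i\cap U$ is a union of strata.
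\end{thm*}

\begin{thm*}[Theorem \ref{algebraic}]
Let $V_1,\dots,V_k$ be algebraic subsets of $\K^n$ or of $\proj^n_\K$. The ambient space has an algebraic stratification that satisfies (arc-w), with semialgebraic trivializations, and for which each $V_i$ is a union of strata.
\end{thm*}

\subsection{Single-valued nodes in place of Zariski equisingularity}
Both proofs are by induction on the dimension. One has a monic polynomial $F(y,z)$ in $z$ and a trivialization in the $y$-space. The roots of $F$ move along its leaves, and this motion has to be extended to the whole $z$-line.

Suppose points $a_i\in\C$, the \emph{nodes}, are displaced by $b_i$. A natural choice is to displace an arbitrary point $w$ by
\begin{equation}\label{shepard}
\theta(w,a,b)=\sum_i\lambda_i b_i,\qquad
\lambda_i=\frac{|w-a_i|^{-2}}{\sum_k|w-a_k|^{-2}} .
\end{equation}
If $w$ and the $a_i$ are analytic functions of a real variable $s$, the weights $\lambda_i$ are meromorphic and bounded, hence analytic. For the roots of a polynomial this fails. With nodes $\pm\sqrt s$ and displacements $\pm t\sqrt s$, the point $w=1$ is displaced by $2ts/(1+s)$ if $s\ge0$, and by $0$ if $s\le 0$. In \cite{PP} this is overcome by a more elaborate interpolation for $N$ nodes, built from the powers $\sigma_k^{N!/k}$ of the elementary symmetric functions of the $(w-a_i)^{-1}$. Its study takes up Section 2 and Appendix I of that paper.

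We keep formula \eqref{shepard} and change the nodes. There is a polynomial $Q(y,z)$ that sends the roots of $F$, and its own critical points, to \emph{single-valued} holomorphic functions $c_i(y)$ (Lemma \ref{belyi}). We interpolate in the coordinate $w=Q(y,z)$, with nodes $c_i(y)$. The result lifts through $Q$ because all critical values are nodes. Apart from the Lipschitz bound for \eqref{shepard}, the only estimate needed is Lemma \ref{regularity}. It shows that the nodes move slowly relative to each other, that the trivialization is regular, and that the given sets are preserved.

In this way we do without the symmetric interpolation formula, the Puiseux with parameter theorem, the regularity criteria based on curve selection, and the theory of equisingular and transverse systems of pseudopolynomials. No result of \cite{PP} is used. The price is that $Q$ may have large degree, so that there are many strata. We also do not reprove the separate theorem \cite[Theorem 3.3]{PP} that every Zariski equisingular family is arc-wise analytically trivial.

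\subsection{Relation to earlier work}
The construction of $Q$ is the first step in the proof of Belyi's theorem \cite{B}. Bogomolov and Pantev \cite{BP} used it in families, in their proof of weak resolution of singularities, to turn a branch divisor into a union of sections. We have not seen it applied to trivializations. Formula \eqref{shepard} is Shepard's \cite{S}, and with exponent $-1$ it is Whitney's \cite{W}. Lemma \ref{regularity} is proved by bounding the variation of the argument, as in the monomialization lemma of Binyamini and Novikov \cite{BN}. It replaces \cite[Propositions 1.7 and 1.10]{PP}.

Lifting a holomorphic motion through a branched covering is a familiar device in complex dynamics, and Lemma \ref{limit} is the Montel--Hurwitz argument of the $\lambda$-lemma \cite{MSS}. Lemma \ref{root} uses the covering argument that underlies the Puiseux with parameter theorem, in a case where no ramification is required. Induction by corank one projections is used in both \cite{HS} and \cite{PP}. From \cite{PP} we also take the shape of the filtration \eqref{filtration}, the idea of adjoining derivatives in order to obtain regularity, and the comparison of exponents in Step 6 of Section \ref{construction}.

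\subsection*{Notation and terminology.}
The zero set of $f$ is $V(f)$, and $\|\cdot\|$ is the maximum norm. An \emph{arc} is a real analytic map defined on an open interval $I\subset\R$. The letter $B$ stands for a set $\{t\in\K^m;\ \|t\|<\varepsilon\}$. A map on $B\times I$ is called \emph{analytic} if it is locally a convergent power series in $(t,s)$. For $\K=\C$ it is thus holomorphic in $t$.

\emph{Definable} means globally subanalytic. This class is stable under Boolean operations, products and projections. It contains the semialgebraic sets, and the graph of any analytic function over a relatively compact definable subset of its domain. Besides classical function theory and topology, we use three standard facts, see \cite{vdD,vdDM}.
\begin{enumerate}
\item[(T1)] The sets of a definable family have a uniformly bounded number of connected components.
\item[(T2)] Let $A$ and $\Gamma\subset A\times\R^k$ be definable, with $\Gamma\to A$ finite-to-one. Then every continuous map $A\to\R^k$ with graph in $\Gamma$ is definable.
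\item[(T3)] A continuous definable function on $[0,\varepsilon)$ is given near $0$ by a convergent power series in $s^{1/q}$, for some integer $q\ge1$.
\end{enumerate}
Fact (T2) follows from cell decomposition, which partitions $A$ into finitely many connected sets over each of which $\Gamma$ is a disjoint union of continuous definable graphs. For the same reason it holds with ``semialgebraic'' in place of ``definable''.

\part{Arc-wise analytic trivializations.}

\section{Definition and regularity of functions}

An \emph{analytic stratification} of an open set $U\subset\K^n$ is a filtration
\[
U=X_n\supset X_{n-1}\supset\dots\supset X_{-1}=\emptyset
\]
by analytic subsets such that each $S_j=X_j\setminus X_{j-1}$ is empty or a submanifold of pure dimension $j$. The \emph{strata} are the connected components of the $S_j$. The stratification is \emph{algebraic} if the $X_j$ are.

\begin{defi}\label{def}
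Let $p\in S_m$. Let $\pi:\K^n\to\K^m$ be an affine surjection with $\pi(p)=0$, and let $N$ be an open neighborhood of $p$ in $\pi^{-1}(0)$. A homeomorphism $\Phi:B\times N\to\Omega$ onto an open subset of $U$ is a \emph{regular arc-wise analytic trivialization at $p$} if:
\begin{enumerate}
\item[(A1)] $\Phi$ is definable, $\pi(\Phi(t,x))=t$, and $\Phi(0,x)=x$;
\item[(A2)] $\Phi(t,x(s))$ is analytic on $B\times I$ for every arc $x(s)$ in $N$;
\item[(A3)] $\Phi^{-1}$ takes arcs to arcs;
\item[(A4)] for each $j$, $\Phi$ restricts to a real analytic diffeomorphism from $B\times(N\cap S_j)$ onto $\Omega\cap S_j$;
\item[(A5)] there are a $\K$-analytic map $g:\Omega\to\K^{n-m}$ and $C>0$ such that $(\pi,g)$ is a coordinate system on $\Omega$, $\Omega\cap X_m=g^{-1}(0)$, and
\[
C^{-1}\|g(x)\|\le\|g(\Phi(t,x))\|\le C\|g(x)\|\quad\text{on }B\times N.
\]
\end{enumerate}
A stratification \emph{satisfies (arc-w)} if it has such a trivialization at every point. On $\proj^n_\K$ we require this in some affine chart around each point.
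\end{defi}

The sets $\Phi(B\times\{x\})$ are the \emph{leaves}. We say that $\Phi$ \emph{preserves} a set $E$ if $E\cap\Omega$ is a union of leaves. The leaves are analytic sections of $\pi$. So if $S_j$ is preserved, then $\pi$ is a submersion on $\Omega\cap S_j$, and the set $N\cap S_j$ in (A4) is a $\K$-analytic manifold.

Read in the coordinates $(\pi,g)$, conditions (A1)--(A4) give all the requirements of \cite[Definition 1.2]{PP} together with the preservation of strata, and (A5) gives regularity along the stratum \cite[Definition 1.5]{PP}. Thus Definition \ref{def} implies the condition (arc-w) of \cite[Subsection 7.1]{PP}.

To \emph{shrink} $\Phi$ is to decrease $\varepsilon$ and to intersect $N$ with a small ball $\|x-p\|<\eta$. This keeps (A1)--(A5) and makes $\Omega$ as small as we wish. In particular (arc-w) passes to open subsets.

\begin{lem}\label{regularity}
Let $\K=\C$. Suppose that a homeomorphism $\Phi:B\times N\to\Omega$ satisfies {\rm(A1)}, is holomorphic in $t$, and preserves a nowhere dense set $E$. Let $h$ be holomorphic near $p$ with $V(h)\subset E$, and let $\gamma>0$. Then, after shrinking,
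\begin{equation}\label{reg}
|h(\Phi(t,x))-h(x)|\le\gamma\,|h(x)|\quad\text{on }B\times N.
\end{equation}
\end{lem}

\begin{proof}
Shrink so that $h\circ\Phi$ is definable. By (T1) there is $K\ge1$ such that, for all $(t,x)\in B\times N$, the set
\[
\{\tau\in[0,1];\ h(\Phi(\tau t,x))\,\overline{h(x)}\in\R\}
\]
has at most $K$ components. Let $x\in N\setminus E$. Then $h$ has no zero on the leaf of $x$, so $h(\Phi(t,x))=h(x)e^{\ell(t)}$ with $\ell$ holomorphic on $B$ and $\ell(0)=0$. The set above consists of the $\tau$ with $\sin(\im\ell(\tau t))=0$, and $\im\ell(\tau t)$ is constant on each of its components. By the intermediate value theorem, $|\im\ell|<K\pi$ on $B$. As $\tanh$ maps the strip $|\im\zeta|<\pi/4$ conformally onto the unit disc, the Schwarz lemma gives
\[
\bigl|\tanh\bigl(\ell(t)/4K\bigr)\bigr|\le\|t\|/\varepsilon .
\]
Hence $|e^{\ell}-1|\le\gamma$ on a smaller polydisc that does not depend on $x$. This is \eqref{reg} for $x\notin E$. These $x$ are dense in $N$, because $\Phi^{-1}(E)=B\times(N\cap E)$ is nowhere dense. The lemma follows by continuity.
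\end{proof}

\section{Polynomials whose roots do not collide}

In this section $B\subset\C^m$. A monic polynomial $P(t,Z)\in\mathcal O(B)[Z]$ is called \emph{split} if $P=\prod_k(Z-\zeta_k(t))$, where the $\zeta_k$ are holomorphic on $B$ and any two of them are either identical or nowhere equal. Each zero $(t_0,Z_0)$ of $P$ then lies on the graph of exactly one holomorphic root, which we call the \emph{root through $(t_0,Z_0)$}. Since $B$ is simply connected, $P$ is split whenever $P(t,\cdot)$ has only simple roots for every $t$.

\begin{lem}\label{limit}
Let $P_\nu$ be split polynomials of the same degree whose coefficients converge locally uniformly to those of $P$. Then $P$ is split. If $\zeta_\nu$ is a holomorphic root of $P_\nu$ and $\zeta_\nu(0)\to z$, then $\zeta_\nu$ converges locally uniformly to the root of $P$ through $(0,z)$.
\end{lem}

\begin{proof}
The roots of the $P_\nu$ are locally uniformly bounded. By Montel's theorem, along a subsequence they converge to holomorphic functions, and these factorize $P$. By Hurwitz's theorem the difference of two limits vanishes identically or nowhere. For the second claim, every limit of a subsequence of $\zeta_\nu$ is a root of $P$ through $(0,z)$, and there is only one such root.
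\end{proof}

\begin{lem}\label{root}
Let $P(t,s,Z)$ be monic in $Z$, with coefficients analytic on $B\times I$, and split for each $s\in I$. Let $(t(s),Z(s))$ be an arc in $B\times\C$ with $P(t(s),s,Z(s))=0$, and let $\zeta(\cdot,s)$ be the root of $P(\cdot,s,\cdot)$ through $(t(s),Z(s))$. Then $\zeta$ is analytic on $B\times I$.
\end{lem}

\begin{proof}
We work near a point of $I$, say $s=0$. Take any polydiscs $B_1\Subset B_2\Subset B$ with $t(0)\in B_1$. For a small disc $D\subset\C$ about $0$, all the data extend holomorphically to $B_2\times D$, and $t(D)\subset B_1$.

List the roots of $P(t,s,\cdot)$ with multiplicity as $\zeta_1,\dots,\zeta_d$, and let $\kappa(t,s)$ be the number of pairs $(k,l)$ with $\zeta_k=\zeta_l$. The coefficients of the polynomial $\prod_{k,l}(T-\zeta_k+\zeta_l)$ in $T$ are symmetric in the roots, hence holomorphic on $B_2\times D$. Let $\delta$ be the lowest one that is not identically zero. Then $\{\delta\ne0\}$ is the set where $\kappa$ is minimal. On this set a multiple root cannot break up, since that would lower $\kappa$. A root of constant multiplicity $\mu$ is a simple root of $\partial_Z^{\mu-1}P$. Therefore $V(P)$ is an unbranched covering of $\{\delta\neq0\}$ with holomorphic sheets.

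Write $\delta=s^Mu(t,s)$ with $u(\cdot,0)\not\equiv0$. For small real $s\ne0$ we have $u(\cdot,s)\not\equiv0$, and $\kappa(\cdot,s)$ is constant because $P$ is split. So $u(\cdot,s)$ has no zero in $B_2$, and by Hurwitz's theorem neither has $u(\cdot,0)$. After decreasing $D$, we get $\delta\neq0$ on $B_1\times D^*$, where $D^*=D\setminus\{0\}$.

The set $B_1\times D^*$ deformation retracts onto $\{(t(s),s);\ s\in D^*\}$, and there the covering has the section $Z(s)$. This section therefore extends to $B_1\times D^*$. The extension is holomorphic and bounded near $s=0$, so by Riemann's theorem it extends to $B_1\times D$. For each real $s$ it is a holomorphic root through $(t(s),Z(s))$, so it equals $\zeta(\cdot,s)$.
\end{proof}

\section{Belyi reduction}

Let $U'\subset\C^{n-1}$ be open and connected. We write $(y,z)$ for the points of $U'\times\C$. Degrees are taken with respect to $z$.

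\begin{lem}\label{belyi}
Let $\mathcal G\subset\mathcal O(U')[z]$ be a finite set of monic polynomials of positive degree. There are a monic $Q\in\mathcal O(U')[z]$ of positive degree and distinct functions $c_1,\dots,c_r\in\mathcal O(U')$ such that the set
\begin{equation}\label{H}
H=\bigcup_{i=1}^r\{(y,z);\ Q(y,z)=c_i(y)\}
\end{equation}
has the following properties:
\begin{enumerate}
\item[(Q1)] $V(G)\subset H$ for all $G\in\mathcal G$;
\item[(Q2)] $V(\partial_zQ)\subset H$;
\item[(Q3)] each point of $H$ lies on the graph $z=\sigma(y)$ of a holomorphic function germ, and this graph is contained in $H$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the largest degree $d$ in $\mathcal G$ and, for fixed $d$, on the number of members of degree $d$. If $\mathcal G=\{z-c_1,\dots,z-c_r\}$, $r\ge 0$, take $Q=z$.

Otherwise choose $F\in\mathcal G$ of degree $d\ge2$. For a monic $G$ with roots $a_l$ over $y$, put
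\[
F_*G(y,w)=\prod_l\bigl(w-F(y,a_l)\bigr).
\]
This is symmetric in the $a_l$, so it is a monic element of $\mathcal O(U')[w]$, of the same degree as $G$. Let $\mathcal G_1$ consist of the polynomial $w$ and of the $F_*G$, where $G$ is either a member of $\mathcal G\setminus\{F\}$ or one of the derivatives $\partial_z^kF$, $1\le k<d$, made monic. Then $\mathcal G_1$ has fewer members of degree $d$ than $\mathcal G$, and none of higher degree. Let $Q_1$, $c_i$, $H_1$ be given by induction for $\mathcal G_1$, and set
\[
Q(y,z)=Q_1(y,F(y,z)).
\]
Then $H$ is the preimage of $H_1$ under $\hat F(y,z)=(y,F(y,z))$. By the choice of $\mathcal G_1$, it contains $V(G)$ for all $G\in\mathcal G$, and $V(\partial_z^kF)$ for $1\le k<d$. This gives (Q1), and (Q2) follows by the chain rule.

Let $p\in H$. If $\partial_zF(p)\ne0$, then $\hat F$ is biholomorphic near $p$, and we pull back a graph in $H_1$ through $\hat F(p)$. If $\partial_zF(p)=0$, then $\partial_z^kF(p)=0\ne\partial_z^{k+1}F(p)$ for some $1\le k<d$, and $V(\partial^k_zF)$ is a graph near $p$. This proves (Q3).
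\end{proof}

\begin{example}
The roots of $F=z^3-3yz$ and its critical values $\pm2y^{3/2}$ are multivalued. Two steps of the reduction give
\[
Q=F^2-4y^3=(z^2-y)^2(z^2-4y),\qquad c_1=0,\quad c_2=-4y^3 .
\]
\end{example}

\section{Construction of trivializations}\label{construction}

The following theorem is the inductive step of the proof. We keep the notation of Lemma \ref{belyi}.

\begin{thm}\label{step}
Suppose that $Q,c_1,\dots,c_r$ satisfy {\rm(Q2)} and {\rm(Q3)}. Let $(X'_j)$ be a stratification of $U'$ that satisfies (arc-w), with $V(c_i-c_k)\subset X'_{n-2}$ for $i\ne k$. Put $X'_n=U'$. Then the sets
\begin{equation}\label{filtration}
X_j=(X'_{j-1}\times\C)\cup\bigl(H\cap(X'_j\times\C)\bigr),\qquad 0\le j\le n,
\end{equation}
form a stratification of $U'\times\C$ that satisfies (arc-w), and $H\subset X_{n-1}$.
\end{thm}

\begin{proof}
The $X_j$ are analytic, $H\subset X_{n-1}$, and $S_j=X_j\setminus X_{j-1}$ is the disjoint union of two relatively open pieces:
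\begin{equation}\label{pieces}
S_j=\bigl((S'_{j-1}\times\C)\setminus H\bigr)\ \sqcup\ \bigl(H\cap(S'_j\times\C)\bigr).
\end{equation}
Fix $p=(p',p_n)$ with $p'\in S'_m$. Let $\Phi':B\times N'\to\Omega'$ be a trivialization at $p'$, with maps $\pi'$ and $g'$ as in Definition \ref{def}. We abbreviate
\[
y_t=\Phi'(t,y).
\]

If $p\notin H$, then $S_j=S'_{j-1}\times\C$ near $p$, and we use $z-p_n$ as one more parameter. After shrinking, $((t,\tau),(y,p_n))\mapsto(y_t,p_n+\tau)$ satisfies (A1)--(A5) with $\pi=(\pi',z-p_n)$ and $g=g'$.

From now on $p\in H$. Then $p\in S_m$, and we take $\pi(y,z)=\pi'(y)$.

\medskip\noindent\emph{Step 1. Interpolation.}
Apply Lemma \ref{regularity} to $\Phi'$, $E=X'_{n-2}$ and the functions $c_i-c_k$, with $\gamma=1/(16r)$. After shrinking, the numbers
\[
a_i=c_i(y),\qquad b_i=c_i(y_t)-c_i(y)
\]
satisfy $|b_i-b_k|\le\gamma|a_i-a_k|$ for all $(t,y)\in B\times N'$. We may also assume $\Omega'\Subset U'$. With $\theta$ as in \eqref{shepard}, define
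\[
\psi(t,y,w)=w+\theta(w,a,b)\quad\text{on }B\times N'\times\C .
\]
By Lemma \ref{lipschitz}, $\psi$ is continuous and definable, and $\psi-w$ is $\frac12$-Lipschitz in $w$. So $\psi(t,y,\cdot)$ is a bijection of $\C$, by the contraction principle, and
\begin{equation}\label{bilip}
\tfrac12|w-v|\le|\psi(t,y,w)-\psi(t,y,v)|\le\tfrac32|w-v| .
\end{equation}
We have $\psi(0,y,w)=w$. Since $\theta(a_i,a,b)=b_i$, injectivity gives
\begin{equation}\label{nodes}
\psi(t,y,w)=c_i(y_t)\iff w=c_i(y).
\end{equation}
Moreover:
\begin{equation}\label{psiarc}
\psi(t,y(s),w(s))\text{ is analytic for every arc }(y(s),w(s))\text{ in }N'\times\C.
\end{equation}
Indeed, the $b_i$ are analytic in $(t,s)$ by (A2) for $\Phi'$. If $w(s)\equiv c_i(y(s))$ for some $i$, then $\theta=b_i$. Otherwise the weights $\lambda_i$ are bounded quotients of analytic functions of $s$ alone, so they extend analytically to $I$, and $\theta=\sum\lambda_ib_i$ everywhere by continuity. In particular $\psi$ is holomorphic in $t$.

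\medskip\noindent\emph{Step 2. The lift, and condition {\rm(A1)}.}
For $(y,w)\in N'\times\C$ consider
\[
P_{y,w}(t,Z)=Q(y_t,Z)-\psi(t,y,w)\in\mathcal O(B)[Z].
\]
Suppose that $w$ differs from all the $c_i(y)$. By \eqref{nodes}, each zero $(t,Z)$ of $P_{y,w}$ has $(y_t,Z)\notin H$, so it is a simple root by (Q2). Thus $P_{y,w}$ is split. These $(y,w)$ are dense, so every $P_{y,w}$ is split by Lemma \ref{limit}.

Let $\Psi(\cdot,y,z)$ be the root of $P_{y,Q(y,z)}$ through $(0,z)$, and set
\[
\Phi(t,y,z)=(y_t,\Psi(t,y,z)),\qquad \Phi:B\times N'\times\C\to\Omega'\times\C .
\]
By definition,
\begin{equation}\label{conj}
Q(\Phi(t,y,z))=\psi(t,y,Q(y,z)).
\end{equation}
The map $\Phi$ is continuous by the second claim of Lemma \ref{limit}. It is also bijective. Given $(Y,Z)\in\Omega'\times\C$, the equation $y_t=Y$ determines $(t,y)$, and then $\psi(t,y,w)=Q(Y,Z)$ determines $w$. The one and only $z$ with $\Psi(t,y,z)=Z$ is the value at $0$ of the root of $P_{y,w}$ through $(t,Z)$. By invariance of domain, $\Phi$ is a homeomorphism.

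By \eqref{conj} and (T2), $\Phi$ is definable, so (A1) holds. By \eqref{conj} and \eqref{nodes}, $\Phi$ preserves $H$. Since it covers $\Phi'$, it preserves each $X_j$ and each piece in \eqref{pieces}.

\medskip\noindent\emph{Step 3. Condition {\rm(A5)}, and smoothness of the $S_j$.}
Take a graph $z=\sigma(y)$ through $p$ as in (Q3), and put
\[
g(y,z)=(g'(y),\,z-\sigma(y)).
\]
Then $(\pi,g)$ is a coordinate system near $p$. Apply Lemma \ref{regularity} to $\Phi$, with $E=H$, $h=z-\sigma(y)$ and $\gamma=\frac12$. Together with (A5) for $\Phi'$, it gives the inequalities of (A5) once $\Phi$ is shrunk to some $B\times N\to\Omega$. In particular $\Phi$ preserves $g^{-1}(0)$.

We have $N'\cap X'_m=\{p'\}$, and $H$ has finitely many points over $p'$. So for small $N$ both $X_m$ and $g^{-1}(0)$ meet $N$ exactly in $p$. Both sets are preserved, hence $\Omega\cap X_m=g^{-1}(0)$. This proves (A5).

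It also shows that, near $p$, the set $S_m$ is the graph of $\sigma$ over $S'_m$. As $p\in H$ was arbitrary, each $H\cap(S'_j\times\C)$ is a manifold that projects locally biholomorphically to $S'_j$. So \eqref{filtration} is a stratification.

\medskip\noindent\emph{Step 4. Condition {\rm(A4)}.}
It suffices to check that $\Phi$ is a local real analytic diffeomorphism on each piece in \eqref{pieces}. On the piece in $H$, the projection to $S'_j$ is a local isomorphism and turns $\Phi$ into $\Phi'$, for which (A4) holds.

Off $H$, the map $(y,z)\mapsto(y,Q(y,z))$ is a local isomorphism by (Q2). By \eqref{conj} it turns $\Phi$ into $(t,y,w)\mapsto(y_t,\psi(t,y,w))$. For $y\in N'\cap S'_{j-1}$ and $w$ different from the nodes, this map is real analytic by \eqref{shepard}. Its differential is block triangular, and the diagonal blocks are invertible by (A4) for $\Phi'$ and by \eqref{bilip}.

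\medskip\noindent\emph{Step 5. Condition {\rm(A2)}.}
Let $(y(s),z(s))$ be an arc in $N$, and put $w(s)=Q(y(s),z(s))$. By (A2) for $\Phi'$ and \eqref{psiarc}, the coefficients of $P_{y(s),w(s)}$ are analytic in $(t,s)$. By Lemma \ref{root}, so is its root through $(0,z(s))$. This root is $\Psi(t,y(s),z(s))$.

\medskip\noindent\emph{Step 6. Condition {\rm(A3)}.}
Let $(Y(s),Z(s))=\Phi(t(s),y(s),z(s))$ be an arc in $\Omega$. By (A3) for $\Phi'$, both $t(s)$ and $y(s)$ are analytic. We first show that $w(s)=Q(y(s),z(s))$ is analytic near any given point, say $s=0$.

By (T3), $w(s)$ is a convergent Puiseux series for small $s\ge0$. Let $v(s)$ be the sum of its terms with integer exponents, an analytic function near $0$. By \eqref{psiarc},
\[
e(s)=Q(Y(s),Z(s))-\psi(t(s),y(s),v(s))
\]
is analytic. By \eqref{conj} and \eqref{bilip}, $\frac12|w-v|\le|e|\le\frac32|w-v|$ on both sides of $0$. If $e\not\equiv0$, then $w-v$ has a finite integer order as $s\to0^+$, contrary to the choice of $v$. Hence $e\equiv0$, and $w=v$ near $0$.

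Now apply Lemma \ref{root} to $P_{y(s),w(s)}$ and its root through $(t(s),Z(s))$. This root is analytic in $(t,s)$, and its value at $t=0$ is $z(s)$.
\end{proof}

\part{Stratifications.}

\section{Proof of Whitney fibering conjecture}

We call a subset of $\C^n$ \emph{real} if it is invariant under complex conjugation, and a map \emph{real} if its domain is real and it commutes with conjugation.

\begin{prop}\label{hypersurface}
Let $f\not\equiv0$ be a holomorphic germ at $0\in\C^n$. Some open neighborhood $U$ of $0$ has a stratification that satisfies (arc-w), with $V(f)\cap U\subset X_{n-1}$. If $f$ is real, then the $X_j$ can be chosen real, and so can $\pi$, $\Phi$ and $g$ at each point of $U\cap\R^n$.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. After a linear change of coordinates, the Weierstrass preparation theorem gives a polydisc $U'$ and a monic $F\in\mathcal O(U')[z]$ with $V(F)=V(f)$ near $0$. Apply Lemma \ref{belyi} to $\{F\}$, or to the empty set if $F=1$. Apply the inductive hypothesis to
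\[
f'=\prod_{i<k}(c_i-c_k)\not\equiv0,
\]
and decrease $U'$ accordingly. Theorem \ref{step} stratifies $U'\times\C$, with $V(F)\subset H\subset X_{n-1}$. Restrict this stratification to a small polydisc $U$.

If $f$ is real, choose a real change of coordinates. Then $F$ is real by uniqueness. So are $Q$ and the $c_i$, which come from $F$ by polynomial operations with rational coefficients. Hence $f'$ is real and, by induction, so are the $X_j$. At a point of $\R^n$ take $\pi',\Phi',g'$ real. Then $\psi$ is real by \eqref{shepard}, and $\Psi$ is real because the root through $(0,z)$ is unique. Finally $\sigma$ is real, since it is obtained from real equations by the implicit function theorem.
\end{proof}

\begin{thm}\label{main}
Let $V_1,\dots,V_k$ be analytic subsets of a neighborhood of $p_0\in\K^n$. Some open neighborhood $U$ of $p_0$ has an analytic stratification that satisfies (arc-w) and for which each $V_i\cap U$ is a union of strata.
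\end{thm}

\begin{proof}
We may assume $p_0=0$. Near $0$, define each $V_i$ by finitely many analytic equations, omitting those that vanish identically. If $\K=\R$, complexify them. Apply Proposition \ref{hypersurface} to the product $f$ of all these functions, with $U$ so small that they are all defined on it.

Let $h$ be one of the functions, let $S$ be a stratum, and let $p\in S\cap V(h)$. Since $V(h)\subset X_{n-1}$, Lemma \ref{regularity} applies at $p$. Taking $x=p$ in \eqref{reg}, we see that $h$ vanishes on the leaf through $p$, which is a neighborhood of $p$ in $S$. So $S\cap V(h)$ is open and closed in $S$, and $V(h)$ is a union of strata. This settles the case $\K=\C$.

For $\K=\R$ take the filtration $X_j\cap\R^n$. At $p\in S_m\cap\R^n$, the real coordinates $(\pi,g)$ show that $S_m\cap\R^n$ is a manifold of dimension $m$. As $\Phi$ and $\Phi^{-1}$ commute with conjugation, they restrict to mutually inverse maps between the sets of real points, and these restrictions inherit (A1)--(A5). Each real stratum lies in a complex one, so the $V_i$ are again unions of strata.
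\end{proof}

\begin{rem}
By \eqref{reg}, the trivializations change the absolute value of each factor of $f$ by a bounded ratio only. Any finite set of nonzero analytic germs can be included among these factors. They are then regular functions in the sense of \cite[Definition 1.8]{PP}, over $\R$ as well as over $\C$.
\end{rem}

\section{Algebraic case}

\begin{thm}\label{algebraic}
Let $V_1,\dots,V_k$ be algebraic subsets of $\K^n$ or of $\proj^n_\K$. The ambient space has an algebraic stratification that satisfies (arc-w), with semialgebraic trivializations, and for which each $V_i$ is a union of strata.
\end{thm}

\begin{proof}
\emph{Affine case.} After a linear change of coordinates, a nonzero polynomial is a constant multiple of a monic polynomial in $z$. Lemma \ref{belyi} turns polynomials into polynomials. So the proofs of Proposition \ref{hypersurface} and Theorem \ref{main} apply with $U'=\C^{n-1}$ and $U=\C^n$, and the $X_j$ are algebraic. If $\Phi'$ is semialgebraic, then so is $\psi$, and so is $\Phi$ by \eqref{conj} and (T2).

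\emph{Projective case.} Apply the affine construction in $\K^{n+1}$ to homogeneous equations of the $V_i$. We claim that the $X_j$ are cones. Say that a monic $G$ has weight $e$ if $G(\lambda y,\lambda^ez)=\lambda^{e\deg G}G(y,z)$ for all $\lambda$. In the proof of Lemma \ref{belyi}, if the members of $\mathcal G$ have weight $e$, then those of $\mathcal G_1$ have weight $ed$. By induction $Q$ has weight $e$ and $c_i(\lambda y)=\lambda^{e\deg Q}c_i(y)$. We start with $e=1$, so $H$ is a cone and $f'$ is homogeneous. The claim follows from \eqref{filtration} by induction on the dimension.

In particular $X_0\subset\{0\}$. Filter $\proj^n_\K$ by the sets $\proj(X_{j+1})$. Let $0\ne p\in S_m$, and take $\pi$, $\Phi$, $g$ at $p$. The map $\pi$ is injective on $\Omega\cap S_m$, which contains $\lambda p$ for $\lambda$ near $1$. So some component of $\pi$, say $\pi_m$, is not constant on the line $\K p$. The affine hyperplane $A=\{\pi_m=0\}$ then contains $p$ but not $0$. It is thus an affine chart of $\proj_\K^n$, in which the filtration is $A\cap X_{j+1}$.

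Since $\pi_m$ is a submersion on $\Omega\cap S_{j+1}$, the set $A\cap\Omega\cap S_{j+1}$ is empty or a manifold of dimension $j$. The restriction of $\Phi$ to $t_m=0$ is a semialgebraic homeomorphism onto $A\cap\Omega$. It satisfies (A1)--(A5) with the coordinates $(\pi_1,\dots,\pi_{m-1},g)$. Finally, the cone over $V_i$ meets $S_{j+1}$ in an open and closed subset, so $V_i$ is a union of strata.
\end{proof}

\appendix
\renewcommand{\thesection}{\Roman{section}}

\section{Interpolation with inverse square weights.}

Fix $r\ge1$ and $\gamma>0$. Let $\Sigma$ be the set of $(a,b)\in\C^r\times\C^r$ such that $|b_i-b_k|\le\gamma|a_i-a_k|$ for all $i,k$. The $a_i$ need not be distinct. Define $\theta$ on $\C\times\Sigma$ by \eqref{shepard} if $w$ is not a node, and by $\theta(a_i,a,b)=b_i$. This is a well-defined semialgebraic function.

\begin{lem}\label{lipschitz}
The function $\theta$ is continuous on $\C\times\Sigma$ and $8r\gamma$-Lipschitz in $w$.
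\end{lem}

\begin{proof}
Suppose that $w$ is not a node. Put $\rho_i=|w-a_i|$, and let $\rho=\rho_j$ be the smallest of these numbers. Then $|b_i-b_j|\le2\gamma\rho_i$ and $\lambda_i\le(\rho/\rho_i)^2\le\rho/\rho_i$, so
\begin{equation}\label{sum}
\sum_i\lambda_i|b_i-b_j|\le2r\gamma\rho .
\end{equation}
Since $\sum\lambda_i=1$, it follows that for every $k$
\[
|\theta-b_k|\le|\theta-b_j|+|b_j-b_k|\le(2r+2)\gamma\,|w-a_k| .
\]
The resulting bound holds also when $w$ is a node. It gives the continuity of $\theta$ at the points where $w=a_k$. Elsewhere continuity is clear.

Taking gradients in $w$, we have
\[
\nabla\log\lambda_i=-2\nabla\log\rho_i+2\sum_k\lambda_k\nabla\log\rho_k,
\]
so $|\nabla\lambda_i|\le4\lambda_i/\rho$. By \eqref{sum}, the differential $d\theta=\sum_i(b_i-b_j)\,d\lambda_i$ has norm at most $8r\gamma$ away from the nodes. As $\theta$ is continuous and there are finitely many nodes, the Lipschitz bound follows.
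\end{proof}

\end{document}
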